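\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{The strength of Salce's problem on cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

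\keywords{Complete cotorsion pairs; preenvelopes; quiver representations; Salce's problem; subtle cardinals.}
\subjclass[2020]{18G25, 20K40, 16G20, 03E55}

\begin{abstract}
Salce's problem asks whether every cotorsion pair of abelian groups is complete. We show that a positive answer implies the large cardinal principle ``$\Ord$ is subtle'', and that the two statements are equivalent in the constructible universe. This determines the exact consistency strength of a positive answer, which Cox had obtained from Vop\v{e}nka's Principle. The same results hold for cotorsion pairs of representations, over a field, of any finite connected quiver that is not Dynkin.
\end{abstract}

\maketitle

\section{Introduction}

A cotorsion pair is most useful when it is complete, since it then provides approximations by its two classes. One therefore asks of any construction of cotorsion pairs whether the result is complete. For instance, Holm and J{\o}rgensen \cite{HJ} show that a cotorsion pair in an abelian category $\cM$ induces cotorsion pairs in the category $\Rep(Q,\cM)$ of representations of a quiver $Q$, and they ask whether these inherit completeness \cite[Question~7.7]{HJ}. For rooted quivers this was answered by Odaba\c{s}{\i} \cite{Od} and by Di, Li, Liang, and Xu \cite{DLLX}.

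Behind such questions lies a more basic one, which Salce \cite{Sal} posed in 1979 when he introduced the subject: \emph{Is every cotorsion pair of abelian groups complete?} The main results on this problem are the following.
\begin{itemize}
\item Eklof and Trlifaj \cite{ET01} (2001) prove that a cotorsion pair of modules is complete if it is generated by a set. In \cite{ET00} (2000) they prove, assuming $V=L$, that a cotorsion pair over a hereditary ring is complete if it is cogenerated by a set.
\item Eklof and Shelah \cite{ES} (2003) force a model in which the cotorsion pair cogenerated by $\ZZ$ is not complete.
\item Cox \cite{Cox} (2022) obtains a model in which all cotorsion pairs of abelian groups are complete, assuming the consistency of Vop\v{e}nka's Principle.
\end{itemize}
Vop\v{e}nka's Principle is a very strong large cardinal axiom, and it contradicts $V=L$. The results above leave open whether a positive answer needs large cardinals at all, and what happens when $V=L$. We settle both points.

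The relevant axiom turns out to be that \emph{$\Ord$ is subtle}: for every closed unbounded class $C$ of ordinals and every sequence of sets $A_\alpha\subseteq\alpha$ $(\alpha\in C)$, there are $\alpha<\beta$ in $C$ with $A_\alpha=A_\beta\cap\alpha$. This axiom implies that there is a proper class of inaccessible cardinals. Its consistency strength is far below that of a measurable cardinal, and it is compatible with $V=L$.

\begin{thmA}
Let $R$ be a principal ideal domain with infinitely many maximal ideals, for example $R=\ZZ$. If $\Ord$ is not subtle, then there is a cotorsion pair $(\cA,\cB)$ in $\Mod R$ such that $R$ has no $\cB$-preenvelope. In particular, $(\cA,\cB)$ is not complete.
\end{thmA}

Thus Salce's problem has a negative answer in \emph{every} model of set theory without inaccessible cardinals. The hypothesis of Theorem~A cannot be weakened in the constructible universe:

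\begin{thmB}
Assume that $V=L$ and that $\Ord$ is subtle. Then every cotorsion pair over a left hereditary ring is generated by a set and cogenerated by a set. In particular, it is complete.
\end{thmB}

Together, the two theorems locate Salce's problem exactly.

\begin{corC}
Consider the statements:
\begin{enumerate}
\item[(i)] Every cotorsion pair of abelian groups is complete.
\item[(ii)] $\Ord$ is subtle.
\end{enumerate}
Then \textup{(i)} implies \textup{(ii)}, the converse holds if $V=L$, and \textup{(i)} and \textup{(ii)} are equiconsistent.
\end{corC}

For quiver representations we get a dichotomy in the style of Gabriel's theorem.

\begin{corD}
Let $k$ be a field and let $Q$ be a finite connected quiver. If $Q$ is Dynkin, then every cotorsion pair in $\Rep(Q,\Mod k)$ is complete. If $Q$ is not Dynkin, then this statement implies that $\Ord$ is subtle, and it is equivalent to the subtlety of $\Ord$ if $V=L$.
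\end{corD}

The idea behind Theorem~A is to enlarge the set of primes to a proper class. The submodules $pB$ of a module $B$ are pairwise comaximal. We construct a proper class of subfunctors $\varphi_\gamma$ of the identity which are pairwise comaximal on every module in $\cB$, and such that $\varphi_\gamma(B)\ne B$ for some $B\in\cB$ depending on $\gamma$. No single module has room for all of them, and this rules out a preenvelope of $R$.

Several ingredients have precedents. G\"obel, Shelah, and Wallutis \cite{GSW} use rank one groups and stationary sets to produce large \emph{sets} of cotorsion pairs. The systems in \ref{long} are a variant of Shelah's construction of rigid systems from stationary sets \cite{Sh}; see also \cite{GT}. Theorem~B follows Cox's plan of first finding a cogenerating set and then applying \cite{ET00}. Its use of subtlety resembles the use of that axiom for weak compactness of abstract logics in \cite{BDGM}.

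Section~\ref{sec:prelim} recalls what we need about cotorsion pairs and subtlety. Section~\ref{sec:systems} defines the functors $\varphi_\gamma$ by systems of congruences. Section~\ref{sec:towers} shows that solutions of these systems can be adjoined without unwanted side effects. The results above are proved in Section~\ref{sec:main}.

\section{Cotorsion pairs and subtlety}
\label{sec:prelim}

Cotorsion pairs consist of proper classes, so we work in von Neumann--Bernays--G\"odel set theory with global choice, a conservative extension of ZFC. If $V=L$, then our results may also be read as schemes about definable classes. Modules are left modules, and $\Ext$ means $\Ext^1$.

\begin{ipg}
For a class $\cS$ of modules, put
\[
\cS^\perp=\{B\mid \Ext(S,B)=0 \text{ for all } S\in\cS\},
\]
and define ${}^\perp\cS$ dually. A \emph{cotorsion pair} is a pair $(\cA,\cB)$ with $\cA^\perp=\cB$ and $\cA={}^\perp\cB$. As in \cite{GT,HJ}, it is \emph{generated} by $\cS$ if $\cB=\cS^\perp$, and \emph{cogenerated} by $\cS$ if $\cA={}^\perp\cS$. Every class generates a cotorsion pair.

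The pair is \emph{complete} if every module $M$ fits into an exact sequence $0\to M\to B\to A\to0$ with $A\in\cA$ and $B\in\cB$. By Salce's Lemma this is equivalent to the dual condition; see \cite[6.3]{HJ}. In such a sequence, $M\to B$ is a \emph{$\cB$-preenvelope}, that is, a map to a module in $\cB$ through which every map from $M$ to a module in $\cB$ factors.
\end{ipg}

\begin{ipg}
\label{facts}
Let $R$ be a ring and let $\lambda\geqslant|R|$ be an infinite cardinal. We call a class \emph{$\lambda$-deconstructible} if it is closed under transfinite extensions and each of its members is a transfinite extension of members of cardinality at most $\lambda$. We use four known results.
\begin{enumerate}
\item[(a)] Every class ${}^\perp\cS$ is closed under transfinite extensions (Eklof's Lemma; see \cite[Lem.~1]{ET01}).
\item[(b)] A cotorsion pair generated by a set is complete \cite[Thm.~10]{ET01}.
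\item[(c)] If $V=L$, the ring $R$ is left hereditary, and $|B|<\lambda$, then ${}^\perp\{B\}$ is $\lambda$-deconstructible \cite{ET00}.
\item[(d)] An intersection of at most $\lambda$ classes that are $\lambda$-deconstructible is $\lambda$-deconstructible \cite[Prop.~2.9]{St}.
\end{enumerate}
\end{ipg}

\begin{ipg}
Subtle cardinals were introduced by Jensen and Kunen; see \cite{Bau}. If $\delta$ is a subtle cardinal, then $V_\delta$, with its subsets as classes, satisfies ``$\Ord$ is subtle''.
\end{ipg}

\begin{exa}
Suppose that the inaccessible cardinals are bounded. Then a final segment $C$ of the strong limit cardinals is a closed unbounded class of singular cardinals. For $\alpha\in C$ let $A_\alpha$ be a cofinal subset of $\alpha$ whose least element and order type both equal $\cf\alpha$. If $A_\alpha=A_\beta\cap\alpha$ with $\alpha<\beta$, then $A_\beta$ has the same order type as a proper initial segment of itself, which is impossible. So $\Ord$ is not subtle.
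\end{exa}

\section{Systems of congruences}
\label{sec:systems}

In this section and the next, $R$ is a principal ideal domain with infinitely many maximal ideals, and $K$ is its field of fractions. By a \emph{prime} we mean a member of a fixed set of representatives for the prime elements. We assume that $\Ord$ is not subtle, and we fix a closed unbounded class $C$ and sets $A_\alpha\subseteq\alpha$ such that
\begin{equation}
\label{eq:nonsubtle}
A_\alpha\ne A_\beta\cap\alpha\qquad\text{for all $\alpha<\beta$ in $C$.}
\end{equation}
Write $\alpha_0$ for the least element of $C$, and $\alpha^*$ for the successor of $\alpha$ in $C$.

\begin{ipg}
For $\alpha\in C$, the \emph{short labels} and the \emph{long labels} of \emph{level} $\alpha$ are the elements of
\[
P_\alpha=\{\alpha\}\times\omega\qquad\text{and}\qquad J_\alpha=\{\alpha\}\times\omega\times\{0,1,2,3\}\times\mathcal P(\alpha^*),
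\]
respectively. We regard primes, short labels, and long labels as distinct objects. Labels are ordered by level, and within a level the short ones come first. Induction on labels refers to this well-founded order.

A \emph{system} $\Sigma$ consists of a set $X$ of variables and a set of \emph{constraints} $c=(\ell,\rho)$, where $\ell\in R^{(X)}$ is a linear form and $\rho$ is a label or a prime. Let $B$ be a module with a submodule $B_\rho$ for each $\rho$ that occurs in $\Sigma$.
\begin{itemize}
\item A \emph{solution} of $\Sigma$ in $B$ is a homomorphism $f\colon R^{(X)}\to B$ with $f(\ell)\in B_\rho$ for every constraint $(\ell,\rho)$.
\item $\Sigma$ is \emph{soluble} in $B$ if, for every family $(r_c)$ in $B$, there is a homomorphism $f\colon R^{(X)}\to B$ with $f(\ell)-r_c\in B_\rho$ for every constraint $c=(\ell,\rho)$.
\end{itemize}
For a set $D$ of labels, $\Sigma_D$ denotes the system with one variable $x$ and the constraints $(x,\rho)$ for $\rho\in D$. Its solubility is the Chinese Remainder Theorem for the submodules $B_\rho$.
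\end{ipg}

We now attach to each label $\gamma$ a system $\Sigma_\gamma$ which has a distinguished variable $g$ and involves only primes and earlier labels.

\begin{ipg}
\label{short}
To a short label $\gamma=(\lambda,n)$ we associate two disjoint sets $E^0_\gamma$ and $E^1_\gamma$, with union $E_\gamma$. For $\lambda=\alpha_0$ we choose all these sets to be infinite, pairwise disjoint sets of primes. For $\lambda>\alpha_0$ we put
\[
E^i_\gamma=\bigl\{(\alpha,\,n,\,e,\,A_\lambda\cap\alpha^*)\bigm| \alpha\in C\cap\lambda,\ e\in\{2i,2i+1\}\bigr\},
\]
which is a set of at least two long labels. The system $\Sigma_\gamma$ has variables $x,g$ and constraints
\[
(x,\rho)\quad\text{for }\rho\in E^0_\gamma,\qquad\qquad (x-g,\rho)\quad\text{for }\rho\in E^1_\gamma .
\]
\end{ipg}

The next lemma is the only place where \eqref{eq:nonsubtle} is used.

\begin{lem}
\label{lem:antichain}
If $\gamma,\gamma'$ are short labels and $E^i_\gamma\subseteq E_{\gamma'}$ for some $i$, then $\gamma=\gamma'$.
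\end{lem}

\begin{proof}
This is clear if one of the labels has level $\alpha_0$. Otherwise write $\gamma=(\lambda,n)$ and $\gamma'=(\mu,m)$. The inclusion gives $n=m$ and $C\cap\lambda\subseteq C\cap\mu$,so $\lambda\leqslant\mu$. It also gives $A_\lambda\cap\alpha^*=A_\mu\cap\alpha^*$ for all $\alpha\in C\cap\lambda$. As $C$ is closed, $\lambda$ is the supremum of these $\alpha^*$. Hence $A_\lambda=A_\mu\cap\lambda$, and $\lambda=\mu$ by \eqref{eq:nonsubtle}.
\end{proof}

\begin{ipg}
\label{long}
For each $\alpha\in C$ we make the following choices, using global choice.
\begin{itemize}
\item An enumeration of $P_\alpha$, without repetitions, as $\pi_n,\sigma_n,\tau_n$ $(n<\omega)$.
\item A regular cardinal $\kappa>|J_\alpha|+|R|$. Let $W$ be the free module on variables $g$ and $y_\beta$ $(\beta<\kappa)$, and put $W^\circ=W\smallsetminus Rg$.
\item Pairwise disjoint stationary sets $S_{j,w}\subseteq\kappa$, for $j\in J_\alpha$ and $w\in W^\circ$, consisting of ordinals of cofinality $\omega$. These exist by Solovay's theorem. Put $S_j=\bigcup_wS_{j,w}$.
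\item For each $\delta\in S_j$, an increasing sequence $\eta_\delta\colon\omega\to\delta$ with supremum $\delta$.
\item For each $j$ and $w$, a maximal family $\mathcal F_{j,w}$ of countably infinite subsets of $S_{j,w}$ with pairwise finite intersections. Each member $m$ is enumerated, without repetitions, as $m(0),m(1),\ldots$
\end{itemize}
For $j\in J_\alpha$, the system $\Sigma_j$ has the variables $g$, $y_\beta$ $(\beta<\kappa)$, $x_\delta$ $(\delta\in S_j)$, and $z_m$ $(m\in\mathcal F_{j,w}$, $w\in W^\circ)$. Its constraints are
\[
(x_\delta-y_{\eta_\delta(n)},\ \pi_n),\qquad (z_m-x_{m(n)},\ \sigma_n),\qquad (z_m-x_{m(n)}-w,\ \tau_n)
\]
for all $n<\omega$, $\delta\in S_j$, $w\in W^\circ$, and $m\in\mathcal F_{j,w}$.
\end{ipg}

\begin{ipg}
\label{modules}
We define modules $G_\rho$ with elements $g_\rho$ whose annihilators are zero. For a prime $p$, put $G_p=R$ and $g_p=p$. Let $\Sigma$ be a system for which $G_\rho$ and $g_\rho$ have been defined whenever $\rho$ occurs in $\Sigma$. Define $M(\Sigma)$ by the exact sequence
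\begin{equation}
\label{eq:M}
0\longrightarrow\bigoplus_{(\ell,\rho)}R\longrightarrow R^{(X)}\oplus\bigoplus_{(\ell,\rho)}G_\rho\longrightarrow M(\Sigma)\longrightarrow0 ,
\end{equation}
where the sums run over the constraints, and the basis element indexed by $(\ell,\rho)$ is sent to $\ell-g_\rho$. Note that $R^{(X)}\to M(\Sigma)$ is injective. Recursively, put $G_\gamma=M(\Sigma_\gamma)$ and let $g_\gamma$ be the image of $g$. For any module $B$, set
\[
\varphi_\rho(B)=\{h(g_\rho)\mid h\in\Hom(G_\rho,B)\}.
\]
This is a submodule of $B$, every homomorphism $B\to B'$ maps it into $\varphi_\rho(B')$, and $\varphi_p(B)=pB$.
\end{ipg}

\begin{lem}
\label{lem:ext}
Equip a module $B$ with the submodules $B_\rho=\varphi_\rho(B)$.
\begin{enumerate}
\item[(a)] One has $\varphi_\gamma(B)=\{f(g)\mid f\text{ is a solution of $\Sigma_\gamma$ in $B$}\}$.
\item[(b)] If $\Ext(M(\Sigma),B)=0$, then $\Sigma$ is soluble in $B$. The converse holds if $\Ext(G_\rho,B)=0$ for all $\rho$ occurring in $\Sigma$.
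\end{enumerate}
\end{lem}

\begin{proof}
Apply $\Hom(-,B)$ to \eqref{eq:M}. The solutions of $\Sigma$ are precisely the restrictions to $R^{(X)}$ of the maps $M(\Sigma)\to B$, which gives (a). Moreover, there is an exact sequence
\[
\Hom(R^{(X)},B)\longrightarrow\prod_{(\ell,\rho)}B/\varphi_\rho(B)\longrightarrow\Ext(M(\Sigma),B)\longrightarrow\prod_{(\ell,\rho)}\Ext(G_\rho,B),
\]
and solubility means that the first map is surjective. This gives (b).
\end{proof}

\section{Towers of marked modules}
\label{sec:towers}

Fix $\theta\in C$, and let $\Gamma$ be the set of labels of level at most $\theta$. A \emph{test set} is a subset of $\Gamma$ of one of the forms
\begin{itemize}
\item $E_\gamma\cap\Gamma$, where $\gamma$ is a short label of level greater than $\theta$;
\item $\{(\alpha,0),(\beta,0)\}\cap\Gamma$, where $\alpha\ne\beta$ are in $C$.
\end{itemize}
In particular, $\emptyset$ is a test set. A \emph{marked module} is a torsion-free module $B$ together with submodules $B_\gamma$ for $\gamma\in\Gamma$. For a prime $p$ we put $B_p=pB$. Throughout this section, solutions are taken with respect to these submodules.

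\begin{ipg}
\label{step}
Let $B$ be a marked module. A \emph{step} is given by data of one of three kinds:
\begin{enumerate}
\item[(I)] a system $\Sigma=\Sigma_\gamma$ with $\gamma\in\Gamma$, and a family $(r_c)$ in $B$;
\item[(II)] a system $\Sigma=\Sigma_\gamma$ with $\gamma\in\Gamma$, and an element $b\in B_\gamma$; here we put $r_c=0$;
\item[(III)] a system $\Sigma=\Sigma_D$ for a test set $D$, and a family $(r_c)$ in $B$.
\end{enumerate}
Steps of kinds (I) and (II) are said to have \emph{type} $\gamma$.

Let $F$ be the free module on the variables of $\Sigma$, with $g$ left out in case (II). Let $\iota\colon R^{(X)}\to B\oplus F$ send each variable to itself, except that $\iota(g)=b$ in case (II). The result of the step is the submodule $B'$ of $K\otimes_R(B\oplus F)$ generated by $B\oplus F$ and by the elements $(\iota(\ell)-r_c)/p$, for all constraints $c=(\ell,p)$ with $p$ a prime. For $\rho\in\Gamma$ we put
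\[
B'_\rho=B_\rho+\sum_{c=(\ell,\rho)}R\,(\iota(\ell)-r_c).
\]
Finally, if the step has type $\gamma$, then we replace $B'_\gamma=B_\gamma$ by
\[
B'_\gamma=B_\gamma+\{f(g)\mid f\text{ is a solution of $\Sigma_\gamma$ in $B'$}\}.
\]
This does not change the solutions of $\Sigma_\gamma$, since $\gamma$ does not occur in $\Sigma_\gamma$.
\end{ipg}

\begin{ipg}
\label{layer}
We call $\bar B=B'/B$ the \emph{layer} of the step, and write $\bar B_\rho$ for the image of $B'_\rho$. The following facts are read off from the construction.

(a) A prime occurs in at most one constraint of $\Sigma$, and its form has coefficient $1$ at $x$. Hence $B'\cap KB=B$. So the layer is torsion-free, and $pB'\cap B=pB$. One has $\bar B=F$, unless the type is a short label $\gamma$ of level $\alpha_0$. In that case, with the notation $R_E=\sum_{p\in E}p^{-1}R$,
\[
\bar B=R_{E^0_\gamma}\,x\oplus R_{E^1_\gamma}(x-g)\ \text{ for kind (I)},\qquad \bar B=R_{E_\gamma}\,x\ \text{ for kind (II)}.
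\]

(b) The forms that occur in $\Sigma$ with a given label $\rho$ have linearly independent images in $F$. Indeed, each contains a variable $x$, $x_\delta$, or $z_m$ that is absent from the others. So if $\rho$ is not the type of the step, then $B'_\rho\cap B=B_\rho$, and $\bar B_\rho$ is spanned by the images of these forms.

(c) A label $\rho$ with $\bar B_\rho\neq0$ lies in $E_\gamma\cup\{\gamma\}$ for a step of short type $\gamma$, in $P_\alpha\cup\{j\}$ for a step of type $j\in J_\alpha$, and in $D$ for a step of kind (III). In particular, if $\bar B_\rho\ne0$ for two labels $\rho\in P_\alpha$, then the step has its type in $J_\alpha$.
\end{ipg}

\begin{ipg}
A \emph{tower} is a chain $(B^\xi)_{\xi\leqslant\zeta}$ of marked modules such that $B^0=0$, each $B^{\xi+1}$ results from $B^\xi$ by a step, and at limit ordinals the module and its markings are the unions of the earlier ones. We refer to the passage from $B^\xi$ to $B^{\xi+1}$ as step $\xi$, and denote its map $\iota$ by $\iota_\xi$. For the rest of this section we fix a tower and put $B=B^\zeta$. The \emph{height} of a nonzero $u\in B$ is the ordinal $\xi$ with $u\in B^{\xi+1}\smallsetminus B^\xi$.

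The tower is \emph{strict at $\rho$} if $B^{\xi+1}_\rho\cap B^\xi=B^\xi_\rho$ for all $\xi<\zeta$. In that case $B_\rho\cap B^\xi=B^\xi_\rho$ for all $\xi$. By \ref{layer}(a), every tower is strict at the primes.
\end{ipg}

Our goal is to prove strictness at all labels. To this end we show that a nonzero solution of $\Sigma_\gamma$ always originates in a step of type $\gamma$.

\begin{lem}
\label{lem:short}
Let $\gamma\in\Gamma$ be short, and assume that the tower is strict at all $\rho\in E_\gamma$. Let $f\ne0$ be a solution of $\Sigma_\gamma$ in $B$. Then there is a step $\xi$ of type $\gamma$ such that $f$ has values in $B^{\xi+1}$ but not in $B^\xi$. If $f(g)\in B^\xi$, then $f\equiv t\iota_\xi\pmod{B^\xi}$ for some $t\in R$.
\end{lem}

\begin{proof}
Let $\xi$ be the largest height of a nonzero element among $f(x)$ and $f(x-g)$, and let $\bar B$ be the layer of step $\xi$. By strictness, for some $i$ a nonzero element of $\bar B$ lies in $\bar B_\rho$ for all $\rho\in E^i_\gamma$.

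If $\gamma$ has level $\alpha_0$, then this element is divisible by all the infinitely many primes in $E^i_\gamma$, so the step has type $\gamma$ by \ref{layer}(a). Otherwise $E^i_\gamma$ consists of at least two long labels. By \ref{layer}(c), there is a short label $\gamma'$ with $E^i_\gamma\subseteq E_{\gamma'}$ which either is the type of the step or has level greater than $\theta$. Lemma~\ref{lem:antichain} gives $\gamma'=\gamma$, so again the step has type $\gamma$.

If $f(g)\in B^\xi$, then the class of $f(x)$ lies in $\bigcap_{\rho\in E_\gamma}\bar B_\rho$. By \ref{layer}(a,b), this intersection is $0$ for a step of kind (I), and it is $Rx$ for a step of kind (II). In the latter case $\iota_\xi(g)\in B^\xi$, so the last assertion follows.
\end{proof}

\begin{lem}
\label{lem:sparse}
Let $\alpha\leqslant\theta$ be in $C$, and assume that the tower is strict at all labels in $P_\alpha$.
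\begin{enumerate}
\item[(a)] A nonzero element of a layer $\bar B$ lies in $\bar B_\rho$ for only finitely many $\rho\in P_\alpha$.
\item[(b)] If $u\in B_\rho+B^\xi$ for infinitely many $\rho\in P_\alpha$, then $u\in B^\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \ref{layer}(c) we may assume that the step has its type in $J_\alpha$. If $0\ne v\in\bar B_{\pi_n}$, then
\[
v=\sum_\delta t_\delta\,(x_\delta-y_{\eta_\delta(n)}),
\]
where $t_\delta$ is the coefficient of $x_\delta$ in $v$. These coefficients are independent of $n$, and they are not all zero. For large $n$, the variables $y_{\eta_\delta(n)}$ with $t_\delta\ne0$ are distinct and do not occur in $v$. So the equation holds for only finitely many $n$.

The labels $\sigma_n$ and $\tau_n$ are treated in the same way, using the coefficients of the $z_m$. Here one uses that, for finitely many given $m$ and large $n$, the variables $x_{m(n)}$ are distinct and do not occur in $v$.

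(b) Suppose that $u$ has height $\xi'\geqslant\xi$. By strictness, its class in the layer of step $\xi'$ lies in $\bar B_\rho$ for infinitely many $\rho\in P_\alpha$. This contradicts (a).
\end{proof}

\begin{lem}
\label{lem:long}
Let $j\in J_\alpha$ with $\alpha\leqslant\theta$, and assume that the tower is strict at all labels in $P_\alpha$. Let $f\ne0$ be a solution of $\Sigma_j$ in $B$. Then there are a step $\xi$ of type $j$ and a nonzero $t\in R$ with $f\equiv t\iota_\xi\pmod{B^\xi}$.
\end{lem}

\begin{proof}
Call a pair $(t,\xi)$ \emph{admissible} if either $t\ne0$ and step $\xi$ has type $j$, or $(t,\xi)=(0,0)$. In the second case $t\iota_\xi$ means the zero map; recall that $B^0=0$. For an admissible pair, the map $h=f-t\iota_\xi$ satisfies
\begin{equation}
\label{eq:h}
h(\ell)\in B_\rho+B^\xi\qquad\text{for every constraint $(\ell,\rho)$ of $\Sigma_j$.}
\end{equation}
We must find an admissible pair for which $h$ has values in $B^\xi$.

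\smallskip
\emph{Claim 1. For each $w\in W^\circ$ there are an infinite set $T\subseteq S_{j,w}$, an element $a\in B$, and an admissible pair $(t,\xi)$ such that $f(x_\delta)\equiv a+t\iota_\xi(x_\delta)\pmod{B^\xi}$ for all $\delta\in T$.}

Let $\chi$ be a sufficiently large regular cardinal. Choose a continuous increasing chain $(N_\delta)_{\delta<\kappa}$ of elementary submodels of $H(\chi)$, each of cardinality less than $\kappa$, with $\delta\subseteq N_\delta$ and $R\subseteq N_0$. We require $N_0$ to contain $f$, the tower with its steps, and the data of \ref{long} for level $\alpha$. Then $N_\delta\cap\kappa=\delta$ for all $\delta$ in a closed unbounded set.

Fix such a $\delta\in S_{j,w}$ and put $N=N_\delta$. We show that
\begin{equation}
\label{eq:lead}
f(x_\delta)\equiv a+t\iota_\xi(x_\delta)\pmod{B^\xi}\quad\text{for some $a\in B\cap N$ and admissible $(t,\xi)\in N$.}
\end{equation}
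This is clear if $f(x_\delta)\in N$. Otherwise choose $u\in f(x_\delta)+(B\cap N)$ of least height, say $\xi$. Let $\bar B$ be the layer of step $\xi$, and let $\bar N\subseteq\bar B$ be the image of $B^{\xi+1}\cap N$. The class $\bar u$ is not in $\bar N$, by minimality of $\xi$.

Since $f(y_{\eta_\delta(n)})\in N$, the coset $u+B_{\pi_n}$ meets $N$, and so it is an element of $N$. The least $\xi'$ for which this coset meets $B^{\xi'}$ belongs to $N$, and $\xi'\leqslant\xi+1$. By elementarity, the coset meets $B^{\xi+1}\cap N$. Strictness now gives
\begin{equation}
\label{eq:approx}
\bar u\in\bar N+\bar B_{\pi_n}\qquad\text{for all $n<\omega$.}
\end{equation}
In particular, every $\bar B_{\pi_n}$ is nonzero, so step $\xi$ has some type $i\in J_\alpha$ by \ref{layer}(c). The height of a nonzero element of $B\cap N$ lies in $N$. So if $\xi\notin N$, then $\bar N=0$, and \eqref{eq:approx} contradicts Lemma~\ref{lem:sparse}(a).

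Thus $\xi\in N$, and $\bar N$ is spanned by those variables of the step that lie in $N$. A variable $x_\varepsilon$ or $y_\varepsilon$ lies in $N$ if and only if $\varepsilon<\delta$. Hence \eqref{eq:approx} says that
\[
\bar u\equiv\sum_{\varepsilon\in S_i,\ \varepsilon\geqslant\delta}t_\varepsilon\,(x_\varepsilon-y_{\eta_\varepsilon(n)})\pmod{\bar N}\qquad\text{for all $n$,}
\]
where $t_\varepsilon$ is the coefficient of $x_\varepsilon$ in $\bar u$. Suppose that $t_\varepsilon\ne0$ for some $\varepsilon>\delta$. For large $n$, the variable $y_{\eta_\varepsilon(n)}$ is not in $N$, does not cancel in the sum, and does not occur in $\bar u$. This is impossible. Since $y_{\eta_\delta(n)}\in N$ and $\bar u\notin\bar N$, we conclude that $\delta\in S_i$ and that $\bar u\equiv t_\delta x_\delta\pmod{\bar N}$ with $t_\delta\ne0$. The sets $S_i$ are disjoint, so $i=j$. This proves \eqref{eq:lead}.

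As $\delta$ is a limit ordinal, the triple $(a,t,\xi)$ in \eqref{eq:lead} lies in $N_{\delta'}$ for some $\delta'<\delta$. By Fodor's Lemma, and since $|N_{\delta'}|<\kappa$, the same triple occurs for a stationary set $T$ of ordinals $\delta\in S_{j,w}$. This proves Claim~1.

\smallskip
\emph{Claim 2. For each $w\in W^\circ$ there is an admissible pair $(t_w,\xi_w)$ such that $f(w)\equiv t_w\iota_{\xi_w}(w)\pmod{B^{\xi_w}}$.}

Take $T$, $a$, and $(t,\xi)$ from Claim~1, and put $h=f-t\iota_\xi$. By maximality of $\mathcal F_{j,w}$, some $m\in\mathcal F_{j,w}$ has infinite intersection with $T$. For the infinitely many $n$ with $m(n)\in T$, we get from \eqref{eq:h} that
\[
h(z_m)-a\in B_{\sigma_n}+B^\xi\qquad\text{and}\qquad h(z_m)-a-h(w)\in B_{\tau_n}+B^\xi .
\]
Both elements lie in $B^\xi$ by Lemma~\ref{lem:sparse}(b). Hence so does $h(w)$, as claimed.

\smallskip
\emph{Claim 3. The pair $(t_w,\xi_w)$ is independent of $w$.}

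The pair is $(0,0)$ if $f(w)=0$, and otherwise $\xi_w$ is the height of $f(w)$. Let $w,w'$ have linearly independent images in $W/Rg$, and suppose that $f(w)$ and $f(w')$ are not both zero. By symmetry we may assume that $f(w)$ has height $\xi$ and that $f(w')\in B^{\xi+1}$. Then
\[
f(w+w')\equiv t_w\iota_\xi(w)+t'\iota_\xi(w')\pmod{B^\xi},
\]
where $t'=t_{w'}$ if $f(w')$ has height $\xi$, and $t'=0$ otherwise. The classes of $\iota_\xi(w)$ and $\iota_\xi(w')$ in the layer are linearly independent. So $f(w+w')$ has height $\xi$, and by Claim~2 it is congruent to a multiple of $\iota_\xi(w+w')$. Therefore $t'=t_w\ne0$, and the pairs of $w$ and $w'$ agree. Any two elements of $W^\circ$ are each independent modulo $Rg$ from a common third one, so Claim~3 follows.

\smallskip
Let $(t,\xi)$ be the common pair, and put $h=f-t\iota_\xi$. As $W^\circ$ generates $W$, we have $h(W)\subseteq B^\xi$. By \eqref{eq:h} for the labels $\pi_n$ and Lemma~\ref{lem:sparse}(b), every $h(x_\delta)$ lies in $B^\xi$. Using the labels $\sigma_n$, the same then holds for every $h(z_m)$. Finally $t\ne0$, because $f\ne0$.
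\end{proof}

\begin{prp}
\label{prp:strict}
Let $\gamma\in\Gamma$.
\begin{enumerate}
\item[(a)] If $\xi\leqslant\zeta$ and $f$ is a solution of $\Sigma_\gamma$ in $B^\xi$, then $f(g)\in B^\xi_\gamma$.
\item[(b)] The tower is strict at $\gamma$.
\end{enumerate}
\end{prp}

\begin{proof}
We use induction on $\gamma$, so the tower is strict at every $\rho$ occurring in $\Sigma_\gamma$. Thus a solution of $\Sigma_\gamma$ in $B$ with values in $B^\xi$ is the same as a solution in $B^\xi$. Moreover, Lemma~\ref{lem:short} or Lemma~\ref{lem:long} applies to $\gamma$, according as $\gamma$ is short or long.

(a) If $f\ne0$, then these lemmas show that $f$ is a solution in $B^{\xi'+1}$ for some step $\xi'<\xi$ of type $\gamma$. By the last clause of \ref{step} we get $f(g)\in B^{\xi'+1}_\gamma\subseteq B^\xi_\gamma$.

(b) By \ref{layer}(b), we need only consider a step $\xi$ of type $\gamma$. The solutions of $\Sigma_\gamma$ form a module, so it is enough to prove the following: if $f$ is a solution in $B^{\xi+1}$ with $f(g)\in B^\xi$, then $f(g)\in B^\xi_\gamma$.

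By the lemmas, $f\equiv t\iota_\xi\pmod{B^\xi}$ for some $t\in R$, where $t=0$ if $f$ has values in $B^\xi$. Suppose that the step is of kind (I). Then the class of $\iota_\xi(g)$ in the torsion-free layer is nonzero, so $t=0$, and (a) applies to $f$. Suppose that the step is of kind (II). Then $\iota_\xi$ is itself a solution, with $\iota_\xi(g)=b\in B^\xi_\gamma$. Hence $f-t\iota_\xi$ is a solution in $B^\xi$, and (a) gives $f(g)-tb\in B^\xi_\gamma$.
\end{proof}

\section{Completeness of cotorsion pairs}
\label{sec:main}

\begin{thm}
\label{thm:primes}
Keep the assumptions and notation of Section~\ref{sec:systems}. Let $\cS$ be the class consisting of the modules $G_\gamma$, for all labels $\gamma$, and the modules $M(\Sigma_D)$, for $D=\{(\alpha,0),(\beta,0)\}$ with $\alpha\neq\beta$ in $C$.
\begin{enumerate}
\item[(a)] For each $B\in\cS^\perp$, the $\alpha\in C$ with $\varphi_{(\alpha,0)}(B)\ne B$ form a set.
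\item[(b)] For each $\theta\in C$ there is a $B\in\cS^\perp$ with $\varphi_{(\theta,0)}(B)\ne B$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Lemma~\ref{lem:ext}(b), we have $\varphi_{(\alpha,0)}(B)+\varphi_{(\beta,0)}(B)=B$ for $\alpha\ne\beta$. So on the class in question, $\alpha\mapsto\varphi_{(\alpha,0)}(B)$ is an injection into the set of submodules of $B$.

(b) We use the notation of Section~\ref{sec:towers}. Choose an infinite regular cardinal $\nu$ greater than the number of constraints in each $\Sigma_\gamma$ with $\gamma\in\Gamma$, and in each $\Sigma_D$ with $D$ a test set.

Build a tower as follows. Begin with the step for $D=\emptyset$, so that $B^1=Rb_0$ is free of rank one and all its markings are zero. Then run through $\nu$ rounds. In each round carry out, in some well-ordering, all steps whose data are available at the start of that round. Let $B$ be the top of this tower. Any data for a step in $B$ are available at the start of some round, by the choice of $\nu$. Hence:
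\begin{enumerate}
\item[(1)] The systems $\Sigma_\gamma$, for $\gamma\in\Gamma$, and $\Sigma_D$, for test sets $D$, are soluble in the marked module $B$. This is due to the steps of kinds (I) and (III).
\item[(2)] For $\gamma\in\Gamma$, one has $B_\gamma=\{f(g)\mid f\text{ is a solution of $\Sigma_\gamma$ in $B$}\}$. The inclusion $\subseteq$ is due to the steps of kind (II), and $\supseteq$ is Proposition~\ref{prp:strict}(a).
\item[(3)] For $\gamma\in\Gamma$, one has $b_0\notin B_\gamma$, by Proposition~\ref{prp:strict}(b).
\end{enumerate}
By (1), (2), Lemma~\ref{lem:ext}, and induction on $\gamma$, we get $\varphi_\gamma(B)=B_\gamma$ and $\Ext(G_\gamma,B)=0$ for all $\gamma\in\Gamma$. In particular, $\varphi_{(\theta,0)}(B)\ne B$ by (3).

Next we show, by induction on the labels $\gamma\notin\Gamma$, that
\[
\varphi_\gamma(B)=B\qquad\text{and}\qquad\Ext(G_\gamma,B)=0 .
\]
By Lemma~\ref{lem:ext}, it suffices to show that the congruences of $\Sigma_\gamma$, modulo the submodules $\varphi_\rho(B)$, can be solved for any family $(r_c)$ and with any prescribed value of $g$. No primes occur in $\Sigma_\gamma$, and constraints with labels outside $\Gamma$ are vacuous by the induction hypothesis. If $\gamma$ is long, then no constraints remain. If $\gamma$ is short, then there remains one congruence for $x$ for each label in $E_\gamma\cap\Gamma$. This is a test set, so (1) provides $x$.

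Finally, let $D=\{(\alpha,0),(\beta,0)\}$. Constraints with labels outside $\Gamma$ are vacuous, and $D\cap\Gamma$ is a test set. So $\Sigma_D$ is soluble, and $\Ext(M(\Sigma_D),B)=0$ by Lemma~\ref{lem:ext}(b). Thus $B\in\cS^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $(\cA,\cB)$ be the cotorsion pair generated by the class $\cS$ of Theorem~\ref{thm:primes}. Suppose that $R\to B$, $1\mapsto b$, is a $\cB$-preenvelope. By Theorem~\ref{thm:primes}(a), there is a $\theta\in C$ with $b\in\varphi_{(\theta,0)}(B)$. By Theorem~\ref{thm:primes}(b), there are $B'\in\cB$ and $b'\in B'\smallsetminus\varphi_{(\theta,0)}(B')$. The preenvelope property yields a homomorphism $B\to B'$ with $b\mapsto b'$. But every such homomorphism maps $\varphi_{(\theta,0)}(B)$ into $\varphi_{(\theta,0)}(B')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $(\cA,\cB)$ be a cotorsion pair over a left hereditary ring $R$. Fix an injective map $\langle-\rangle\colon\Ord^3\times R\to\Ord$. Let $C$ be the class of uncountable cardinals $\lambda$ such that:
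\begin{itemize}
\item $R\in V_\lambda$ and $|V_\lambda|=\lambda$, and $\langle-\rangle$ maps $\lambda^3\times R$ into $\lambda$;
\item for every module $M\in V_\lambda$ outside $\cA$, there is a $B\in\cB\cap V_\lambda$ with $\Ext(M,B)\ne0$.
\end{itemize}
This class is closed and unbounded. For $\lambda\in C$ put $\cA_\lambda={}^\perp(\cB\cap V_\lambda)\supseteq\cA$. This class has three properties. It is closed under submodules, as $R$ is hereditary. It is $\lambda$-deconstructible, by \ref{facts}(c,d). Its members of cardinality less than $\lambda$ lie in $\cA$, by the choice of $C$.

Suppose that $\cA_\lambda\ne\cA$ for all $\lambda\in C$. By \ref{facts}(a), there is a module $M_\lambda\in\cA_\lambda\smallsetminus\cA$ of cardinality at most $\lambda$, and hence of cardinality exactly $\lambda$. We may take its underlying set to be $\lambda$. Using the module operations of $M_\lambda$, put
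\[
A_\lambda=\{\langle u,\,v,\,u+rv,\,r\rangle\mid u,v\in M_\lambda,\ r\in R\}\subseteq\lambda .
\]
Since $\Ord$ is subtle, there are $\mu<\lambda$ in $C$ with $A_\mu=A_\lambda\cap\mu$. Then $M_\mu$ is a submodule of $M_\lambda$, so it lies in $\cA_\lambda$. Its cardinality is less than $\lambda$, so it lies in $\cA$. This is a contradiction.

Hence $\cA=\cA_\lambda$ for some $\lambda\in C$. The pair is then cogenerated by the set $\cB\cap V_\lambda$. By \ref{facts}(a), it is generated by a set of representatives for the members of $\cA$ of cardinality at most $\lambda$. It is complete by \ref{facts}(b).
\end{proof}

\begin{proof}[Proof of Corollary C]
The two implications are Theorems A and B for $R=\ZZ$. In particular, every model of (i) is a model of (ii). Conversely, given a model of (ii), pass to its constructible universe, with the classes that are definable there from parameters. These are classes of the given model, and the notions in the definition of subtlety are absolute. So the new model satisfies $V=L$ and (ii), and hence (i).
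\end{proof}

To pass to quivers we need a transfer principle.

\begin{lem}
\label{lem:transfer}
Let $T$ be an exact functor between module categories, with a right adjoint $U$. Let $\cS$ be a class of modules such that every $B\in\cS^\perp$ is isomorphic to $UY$ for some $Y\in(T\cS)^\perp$. If $TM$ has a $(T\cS)^\perp$-preenvelope, then $M$ has an $\cS^\perp$-preenvelope.
\end{lem}

\begin{proof}
First we show that $U$ maps $(T\cS)^\perp$ into $\cS^\perp$. Let $Y\in(T\cS)^\perp$, and let $0\to UY\to E\to S\to0$ be exact with $S\in\cS$. As $T$ is exact and $\Ext(TS,Y)=0$, the counit $TUY\to Y$ extends to $TE$. The adjoint map $E\to UY$ splits the sequence.

Now let $TM\to Y_0$ be a $(T\cS)^\perp$-preenvelope. Any map $M\to UY$ with $Y\in(T\cS)^\perp$ factors through the adjoint map $M\to UY_0$. By the hypothesis on $\cS$, the latter is an $\cS^\perp$-preenvelope.
\end{proof}

\begin{proof}[Proof of Corollary D]
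Identify $\Rep(Q,\Mod k)$ with the module category of the hereditary algebra $kQ$. If $Q$ is Dynkin, then every representation is a direct sum of finite dimensional ones \cite{RT}. So every cotorsion pair is generated by a set, and hence complete. If $V=L$ and $\Ord$ is subtle, then Theorem~B applies to any finite $Q$.

Now suppose that $\Ord$ is not subtle. Call a quiver \emph{bad} if, for some class $\cS$, one of its representations has no $\cS^\perp$-preenvelope. The quiver with one loop is bad, by Theorem~A for $R=k[x]$. By Lemma~\ref{lem:transfer}, badness passes from $Q'$ to $Q$ in each of the following situations.
\begin{enumerate}
\item[(1)] $Q'$ is a subquiver of $Q$. Let $U$ be restriction, which is exact and is surjective on objects by extension by zero. Its left adjoint $T$ is exact, since $(TX)(j)$ is a direct sum of spaces $X(i)$, indexed by the paths from a vertex $i$ of $Q'$ to $j$ that do not begin with an arrow of $Q'$. Hence $\Ext(TS,Y)\cong\Ext(S,UY)$ by \cite[Lem.~5.1]{HJ}.
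\item[(2)] There is a fully faithful exact functor $T\colon\Mod kQ'\to\Mod kQ$ that preserves coproducts and whose essential image is closed under extensions. It has a right adjoint $U$, and one can take $Y=TB$.
\end{enumerate}
A finite connected quiver that is not Dynkin has a Euclidean subquiver, where we count a loop as type $\widetilde A_0$. By (1) it suffices to show that Euclidean quivers are bad.

In type $\widetilde A_n$, consider the representations in which all arrows except a fixed one act as isomorphisms. They form a copy of $\Mod k[x]$ as in (2). In particular, the Kronecker quiver is bad.

In types $\widetilde D_n$ and $\widetilde E_n$, delete an extending vertex, and let $v$ be its unique neighbor. Let $Z$ be the indecomposable representation of the remaining Dynkin quiver that corresponds to the highest root. It has endomorphism ring $k$ and no self-extensions, and $\dim Z(v)=2$. The representations of $Q$ that restrict to a direct sum of copies of $Z$ therefore form a copy of the category of Kronecker representations as in (2).
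\end{proof}

The proof of Theorem~B uses that the ring is hereditary, both in \ref{facts}(c) and for closure under submodules. Our methods do not answer the following.

\begin{qst}
Assume that $V=L$ and that $\Ord$ is subtle. Over which non-hereditary rings is every cotorsion pair complete?
\end{qst}

\end{document}
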